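# A central limit theorem for the local structure of random planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler proved that the empirical neighbourhood distribution of a uniform connected planar graph converges in probability, and conjectured that subgraph counts have Gaussian fluctuations. We prove that every joint cumulant of neighbourhood counts and subgraph counts equals $cn+O(1)$. This gives a central limit theorem for the local convergence and proves the conjecture. We determine exactly when the limiting variance vanishes. The results also hold for planar graphs with $n$ vertices and $m$ edges, where $m/n\to\mu\in(1,3)$. In particular, these graphs have a local limit for every such $\mu$.

## 1. Introduction

Graphs are simple and labelled, while multigraphs and maps may have loops and multiple edges. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges. Let $\mathrm{sub}_H(G)$ be the number of copies of $H$ in $G$. Let $B_r(G,v)$ be the rooted graph induced by the vertices within distance $r$ of $v$, and put
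$$\mathrm{ball}_{r,H}(G)=\#\{v: B_r(G,v)\cong H\}.$$

### 1.1 Previous results

Stufler [St] proved that the uniform connected planar graph $\mathsf P_n$ has a quenched local limit, the uniform infinite planar graph (UIPG). That is, $\mathrm{ball}_{r,H}(\mathsf P_n)/n$ converges in probability to the corresponding probability for the UIPG. He deduced a law of large numbers for $\mathrm{sub}_H(\mathsf P_n)$ and conjectured normal fluctuations at scale $\sqrt n$.

Giménez and Noy [GN] proved central limit theorems for the number of edges and for *pendant* copies of a graph. The limiting degree distribution is due to [DGN, PS]. Drmota, Ramos and Rué [DRR] proved normality of subgraph counts in subcritical classes, and noted that the planar case was open even for triangles. Triangles in cubic planar graphs were treated in [NRR]. For several classes of planar *maps*, normality of face counts and of patterns with prescribed faces is proved in [DHW, H, DS].

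For planar graphs with a prescribed number $m$ of edges, Kang and Missethan [KM] found the local limit when $m\le n+o(n(\log n)^{-2/3})$.

To my knowledge, Stufler's conjecture, the fluctuations of general neighbourhood counts, and the local limit for $m/n\to\mu\in(1,3)$ have remained open. We settle all three.

### 1.2 New results

A *pattern* is a finite multigraph in which each vertex is either *open* or *sealed*. A *marking* of $G$ is a pair $(E',V')$, where $E'\subseteq E(G)$, $V'$ is a set of endpoints of edges of $E'$, and every edge of $G$ meeting $V'$ lies in $E'$. We view it as the pattern formed by $E'$, with $V'$ sealed.

For a connected pattern $Q$, an *occurrence* of $Q$ is a marking isomorphic to $Q$. Let $\mathrm{occ}_Q(G)$ count them. A *local statistic of range $\ell$* is a real linear combination of the functions $\mathrm{occ}_Q$ with $1\le e(Q)\le\ell$.

If $H$ is connected and has an edge, then $\mathrm{sub}_H$ is a local statistic: seal nothing. So is $\mathrm{ball}_{r,H}$: seal the vertices at distance less than $r$ from the root, and use inclusion–exclusion on additional edges between the vertices at distance $r$.

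We consider two random planar graphs on $\{1,\dots,n\}$:

* $\mathsf P_n^y$, chosen with probability proportional to $y^{e(G)}$, where $y>0$;
* $\mathsf P_{n,m}$, chosen uniformly among those with $m$ edges.

All results hold, with the same limiting constants, whether or not the graphs are required to be connected. Stufler's model is the connected case with $y=1$. Joint cumulants are denoted by $\kappa$.

**Theorem 1 (cumulants).** Let $F_1,\dots,F_k$ be local statistics.

**(a)** For every $y>0$,
$$\kappa\big(F_1(\mathsf P^y_n),\dots,F_k(\mathsf P^y_n)\big)=n\,\kappa_y(F_1,\dots,F_k)+O(1).$$

**(b)** Uniformly for $m/n$ in compact subsets of $(1,3)$,
$$\kappa\big(F_1(\mathsf P_{n,m}),\dots,F_k(\mathsf P_{n,m})\big)=n\,\tilde\kappa_{m/n}(F_1,\dots,F_k)+O(1).$$

The constants $\kappa_y$ and $\tilde\kappa_\mu$ are analytic in $y$ and $\mu$. The function $\mu(y)=\kappa_y(e)$ is an increasing bijection $(0,\infty)\to(1,3)$, and
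$$\tilde\kappa_{\mu(y)}(F)=\kappa_y(F),\qquad \tilde\kappa_{\mu(y)}(F,F)=\min_{\beta\in\mathbb R}\kappa_y(F-\beta e,F-\beta e).\tag{1}$$

In the next two theorems, $\mathsf G_n$ is either $\mathsf P_n^y$, or $\mathsf P_{n,m}$ with $m/n\to\mu(y)$. In the first model put $y_n=y$. In the second, define $y_n$ by $\mu(y_n)=m/n$.

**Theorem 2 (central limit theorem).** For any finite family of local statistics $F$, the variables
$$\frac{F(\mathsf G_n)-n\kappa_{y_n}(F)}{\sqrt n}$$
converge jointly, with all moments, to a centred Gaussian vector.

Let $F$ have range $\ell$. In the first model, its limiting variance is zero if and only if $F=\alpha v+\gamma$ on all connected planar graphs of diameter greater than $\ell$, for some constants $\alpha,\gamma$. In the second model the condition is $F=\alpha v+\beta e+\gamma$.

In particular, let $H_1,\dots,H_k$ be pairwise non-isomorphic connected planar graphs, each with at least one edge (at least two in the second model). Then the limiting covariance matrix of $\mathrm{sub}_{H_1},\dots,\mathrm{sub}_{H_k}$ is positive definite.

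**Theorem 3 (local convergence).** For each $y>0$ there is an infinite random rooted planar graph $\hat{\mathsf P}^y$, with mean root degree $2\mu(y)$, that has the following properties.

**(a)** The conditional law of $\mathsf G_n$ rooted at a uniform vertex, given $\mathsf G_n$, converges to the law of $\hat{\mathsf P}^y$ in the local topology. The convergence is almost sure under any coupling of the $\mathsf G_n$.

**(b)** Let $r\ge1$, let $H$ have an edge, and put $p_{r,H}(y)=\mathbb P(B_r(\hat{\mathsf P}^y)\cong H)$. Then $\mathbb E\,\mathrm{ball}_{r,H}(\mathsf G_n)/n=p_{r,H}(y_n)+O(1/n)$, and the variables
$$\sqrt n\,\Big(\frac{\mathrm{ball}_{r,H}(\mathsf G_n)}{n}-p_{r,H}(y_n)\Big)$$
converge jointly to centred Gaussians. The limiting variance is positive whenever $p_{r,H}(y)>0$.

Theorem 3 contains the main theorem of [St], and $\hat{\mathsf P}^1$ is the UIPG. The proof does not use that theorem.

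### 1.3 Method

We count graphs together with all their markings of at most $N$ edges. The generating functions then take values in a finite-dimensional algebra in which the marks are nilpotent. We show that the marks only move the dominant singularity, by a nilpotent amount. This forces the cumulants to be linear.

Several ideas are borrowed.

* The route from maps down to 3-connected objects and back up to graphs follows [St].
* The gluing algebra is a variant of the graph algebras in [L].
* Overlapping occurrences are handled as in the cluster method of [GJ]. Filling the faces of a cluster with maps also appears in [DHW, H].
* Stability of $3/2$-singularities under composition and inversion is used, for scalar series, in [GN, DGN, DS].
* The use of pendant subgraphs goes back to [MSW].

## 2. Quoted results

Let $\mathcal M,\mathcal T,\mathcal B,\mathcal C$ be the classes of planar maps and of 3-connected, 2-connected and connected planar graphs. The class $\mathcal B$ includes $K_2$. Maps are rooted at a half-edge, or equivalently at a corner, and the one-vertex map counts as rooted. Besides the transfer theorem [FS, Ch. VI] and the block decomposition of graphs, we use three results.

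**(Q1) Decompositions** [T1, T2, Wa, Wh]. A rooted map with at least one edge arises uniquely from the nonseparable map containing its root edge, by inserting a rooted map in each corner.

A *network* is obtained from a loopless nonseparable map, or from a graph of $\mathcal B$, by deleting an oriented edge. The ends of that edge become *poles*. For graphs, the poles may also be joined by an edge. Each network with at least one edge is, in exactly one way, one of the following:

* a single edge;
* a series composition of at least two non-series networks;
* a parallel composition of at least two non-parallel networks;
* a 3-connected map or graph with its root edge deleted and its other edges replaced by networks.

For maps, parallel compositions are ordered. For graphs, they are unordered and at most one part is a single edge. A graph of $\mathcal T$ has exactly two embeddings in the oriented sphere.

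**(Q2) Maps with degree weights** ([BDG] and [BG], in dual form). Let $W_d$ count rooted planar maps with root vertex of degree $d$, with weight $t$ per face and $q_j$ per non-root vertex of degree $j$. Put $\zeta=z+S+R/z$, where $S,R$ are the formal power series defined by
$$S=\sum_{j\ge1}q_j[z^0]\zeta^{j-1},\qquad R=t+\sum_{j\ge1}q_j[z^{-1}]\zeta^{j-1}.$$
Then $\partial_tW_d=[z^0]\zeta^d$.

**(Q3) The Giménez–Noy inequality** ([GN]: Claim 1 for $y=1$, extended to all $y$ in the proof of Theorem 3). Let $\Gamma_{\mathcal B}(x,y)=\sum_{G\in\mathcal B}x^{v(G)}y^{e(G)}/v(G)!$, with radius of convergence $\rho_{\mathcal B}(y)$ in $x$. For every $y>0$,
$$\rho_{\mathcal B}(y)\,\partial_x^2\Gamma_{\mathcal B}(\rho_{\mathcal B}(y),y)<1.$$

## 3. Patterns as coefficients

Fix $N\ge1$. Everything in Sections 3–7 is proved for every $N$.

For $k=0,1,2$, let $V_k$ be the real vector space spanned by isomorphism classes of patterns with $k$ distinct ordered *poles*, subject to two rules:

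* an isolated open non-pole vertex may be deleted;
* a pattern is zero if it has more than $N$ edges or an isolated sealed non-pole vertex.

These spaces are finite-dimensional and graded by the number of edges. In every gluing operation, identifying an open vertex with a sealed vertex gives zero.

Disjoint union makes $\Lambda=V_0$ a commutative algebra. We have $\Lambda=\mathbb R\oplus\mathfrak m$, where $\mathfrak m$ is the part of positive degree and $\mathfrak m^{N+1}=0$. The component $\lambda_0\in\mathbb R$ of $\lambda\in\Lambda$ is its *scalar part*.

Gluing corresponding poles makes $V_1$ and $V_2$ commutative $\Lambda$-algebras. The unit $\mathbf 1$ is the sum of the edgeless patterns over all states of the poles. We use the following operations, for $X,X'\in V_1$ and $Y,Y'\in V_2$.

* $\mathrm{cl}:V_k\to\Lambda$ turns the poles into ordinary vertices.
* $X\otimes X'\in V_2$ is the disjoint union.
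* $\mathrm{loop}(Y)\in V_1$ identifies the two poles.
* $\mathrm{end}_X(Y)\in V_1$ glues $X$ to the second pole and makes that pole an ordinary vertex.
* $Y\circ Y'\in V_2$ is the series composition, with $X$ glued to the middle vertex.

Let $\mathcal E\subset V_2$ consist of the combinations of patterns with no isolated sealed pole that are symmetric under exchanging the poles. It is a direct summand of the graded $\Lambda$-module $V_2$. Its degree-zero part is spanned by $o$, the edgeless pattern with two open poles.

Let $G$ be a multigraph with $k$ poles, and let $(X,Y)\in V_1\times\mathcal E$. Define $G[X,Y]\in V_k$ by placing $Y$ on every edge, $X$ on every non-pole vertex and $\mathbf 1$ on every pole, and gluing. Gluing is associative and $\Lambda$-multilinear. Hence decompositions by substitution at vertices or edges give identities for these weights, just as for ordinary generating functions.

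Let $\iota\in\mathcal E$ be $o$ plus the four patterns consisting of a single edge between the poles. Put $Z(G)=G[\mathbf 1,\iota]$ for graphs without poles. Expanding shows that $Z(G)$ is the sum of all markings of $G$. Its scalar part is $1$.

**Lemma 4.** Let $F_1,\dots,F_k$ have range $\ell$, and let $N\ge k\ell$. There is an algebra homomorphism $\chi:\Lambda\to\mathbb R[\theta_1,\dots,\theta_k]/(\theta_1,\dots,\theta_k)^{k+1}$ such that $\chi(Z(G))=\exp\sum_i\theta_iF_i(G)$ for every graph $G$.

*Proof.* Write $F_i=\sum_Qa_{iQ}\,\mathrm{occ}_Q$, and give each occurrence of $Q$ the weight $\exp(\sum_i\theta_ia_{iQ})-1$. Then $\exp\sum_i\theta_iF_i(G)$ is the sum, over all sets of occurrences, of the product of their weights.

The union of a set of occurrences, taken for both edges and sealed vertices, is a marking. Let $\chi(E',V')$ be the contribution of the sets with union $(E',V')$. All edges at $V'$ lie in $E'$, so this contribution depends only on the pattern $(E',V')$, and its definition makes sense for any pattern. It is multiplicative over components because occurrences are connected. It vanishes if $|E'|>k\ell$, since more than $k$ occurrences are then needed. ∎

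## 4. Singularities with coefficients in $\Lambda$

### 4.1 Regular maps

Let $U=U_0\oplus\dots\oplus U_N$ be a finite-dimensional graded $\Lambda$-module. A map $f$ from $U$ to another such module is *regular on* an open set $O\subseteq U_0$ if

* it is real analytic on $\{u:u_0\in O\}$;
* it commutes with the dilations $\sum u_j\mapsto\sum\lambda^ju_j$, $\lambda\in\mathbb R$;
* its differential $f'(u)$ is $\Lambda$-linear.

Throughout, "near $a$" for $a\in U_0$ restricts only $u_0$. The other components are arbitrary. We use two elementary facts, which also hold over $\mathbb C$.

**(R1)** The component $f_j$ is a weighted homogeneous polynomial of degree $j$ in $u_1,\dots,u_j$, with coefficients analytic in $u_0$. For $j\ge1$ it equals $f'(u_0)u_j$ plus terms not involving $u_j$. So if $f'(a)$ is invertible, solving degree by degree gives a regular inverse of $f$ near $a$.

**(R2)** The higher differentials of a regular map are symmetric, hence $\Lambda$-multilinear. For an argument $s\in\Lambda$ this gives
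$$f(u,s)=\sum_{j\le N}\frac{(s-s_0)^j}{j!}\,\partial_s^jf(u,s_0).$$
Conversely, this formula extends analytic dependence on a real variable to regular dependence on a variable in $\Lambda$. In particular, a map regular near $(a,0)$ has a convergent expansion $\sum_js^jb_j(u)$ with regular $b_j$. It can therefore be written $g_1(u,s^2)+sg_2(u,s^2)$ with $g_1,g_2$ regular.

Let $\Omega\subseteq U_0$ be open, let $a\in\partial\Omega$, and let $\alpha\in\{1/2,3/2,5/2\}$. A map $f$ regular on $\Omega$ has **type $\alpha$ at $a$** if
$$f=A+\Delta^\alpha B\qquad\text{for }u_0\in\Omega\text{ near }a.$$
Here $A,B,\Delta$ are regular near $a$ and $\Delta$ is $\Lambda$-valued. We require that $\Delta_0'(a)\ne0$ and that $\Omega=\{\Delta_0>0\}$ near $a$. For a tuple of maps, the same $\Delta$ must serve for all entries.

**Lemma 5.**

**(a)** If $f$ has type $\alpha$ and $g$ is regular near $(a,A(a))$, then $g(u,f(u))$ has type $\alpha$, with the same $\Delta$.

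**(b)** Let $f$ be regular on $\Omega$ and let $h\in U_0$. If $f'(u)h$ has type $\alpha\le3/2$ and $\Delta_0'(a)h<0$, then $f$ has type $\alpha+1$, with the same $\Delta$.

**(c)** Let $\Phi$ take values in $U$ and have type $3/2$ at $a$. Suppose that

1. $\Phi_0$ extends to a homeomorphism $\Omega\cup\{a\}\to\Omega^*\cup\{b\}$, where $\Omega^*$ is open and $a\mapsto b\in\partial\Omega^*$;
2. $\Phi'(u)^{-1}$ exists and is bounded along some sequence of points $u\in\Omega$ tending to $a$.

Then $\Phi$ is a bijection from $\{u:u_0\in\Omega\text{ near }a\}$ onto $\{v:v_0\in\Omega^*\text{ near }b\}$. If $(\Phi,g)$ has type $3/2$ at $a$, then $g\circ\Phi^{-1}$ has type $3/2$ at $b$.

*Proof.* (a) Split $g(u,A(u)+\sigma B(u))$ into its even and odd parts in $\sigma$, and put $\sigma=\Delta^\alpha$.

(b) Write $f'(u)h=A+\Delta^\alpha B$. By (R1), the map $(u,\lambda)\mapsto(u,z)$ with $z=\Delta(u+\lambda h)$ has a regular inverse near $(a,0)$. So
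$$\frac{B(u+\lambda h)}{\Delta'(u+\lambda h)h}=\sum_jz^jb_j(u).$$
A primitive of $(\Delta^\alpha B)(u+\lambda h)$ in the real variable $\lambda$ is then
$$z^{\alpha+1}\sum_j\frac{z^jb_j(u)}{j+\alpha+1}.$$
Integrate $f'(u+\lambda h)h$ over $[-\varepsilon,0]$, for a small fixed $\varepsilon>0$. The value of this primitive at $0$ is $\Delta(u)^{\alpha+1}$ times a regular map. Its value at $-\varepsilon$, the integral of $A$, and $f(u-\varepsilon h)$ are all regular near $a$.

(c) Write $\Phi=A+\Delta^{3/2}B$. At points $u\in\Omega\subseteq U_0$ the element $\Delta(u)$ is real, so $\Phi'(u)\to A'(a)$ as $u\to a$. By hypothesis 2, $A'(a)$ is invertible. By (R1), the equation $v=A(u)+\sigma B(u)$ is equivalent to $u=h(v,\sigma)$, with $h$ regular near $(b,0)$. Write
$$\Delta(h(v,\sigma))=\Delta^*(v)+\sigma k(v,\sigma).$$
Here $\Delta^*=\Delta\circ A^{-1}$, so $\Delta_0^*$ has nonzero differential at $b$.

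The solutions of $\Phi(u)=v$ with $u_0\in\Omega$ near $a$ are exactly the points $u=h(v,s^3)$, where $s\in\Lambda$ has small positive scalar part and $s^2=\Delta^*(v)+s^3k(v,s^3)$. The last equation says that
$$\Delta^*(v)=r^2,\qquad r:=s\big(1-sk(v,s^3)\big)^{1/2}.$$
By (R1) and (R2), the definition of $r$ inverts to $s=r\,w(v,r)$, with $w$ regular and $w(b,0)=1$.

Hence a solution exists exactly when $\Delta_0^*(v)>0$, and it is unique. By hypothesis 1, this condition describes $\Omega^*$ near $b$. By (R2),
$$s^3=r^3w_1(v,r^2)+r^4w_2(v,r^2)$$
with $w_1,w_2$ regular, so $s^3$ has type $3/2$ as a function of $v$. Finally, $g(u)$ is a regular function of $(v,s^3)$, and (a) applies. ∎

### 4.2 Graph series

Take $U=V_1\times\mathcal E$. The degree-zero part of $(X,Y)$ has three coordinates $(x,x_*,y)$. They are the coefficients of the open pole, the sealed pole, and $o$.

A *graph series* is a sum $f(X,Y)=\sum_Gc_G\,G[X,Y]$, with $c_G\ge0$, over multigraphs with $k$ poles and no isolated non-pole vertex. Its *scalar series* is $f(x,y)=\sum_Gc_Gx^vy^e$, where $v$ counts non-pole vertices.

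For each class $\mathcal A\in\{\mathcal M,\mathcal T,\mathcal B,\mathcal C\}$, let $r_{\mathcal A}(x)\in(0,\infty)$ be the radius of convergence in $y$ of its scalar generating function. Rooting, or deleting a root edge, does not change this radius. Put
$$\Omega_{\mathcal A}=\{(x,x_*,y):x>0,\ 0<y<r_{\mathcal A}(x)\}.$$
"Type $\alpha$ on $\partial\Omega_{\mathcal A}$" means type $\alpha$ at every point $(x,x_*,r_{\mathcal A}(x))$ with $x>0$.

Since $v\le e+1$, we have $\lambda^{-1}r_{\mathcal A}(x)\le r_{\mathcal A}(\lambda x)\le r_{\mathcal A}(x)$ for $\lambda\ge1$. So $r_{\mathcal A}$ is locally Lipschitz, and any $\Delta$ as in the definition of type has $\partial_y\Delta_0<0$ and $\partial_{x_*}\Delta_0=0$ on the boundary.

For the three classes of graphs, $e\le3v$ gives $r_{\mathcal A}(\lambda x)\le\lambda^{-1/3}r_{\mathcal A}(x)$. Then $r_{\mathcal A}$ is a decreasing bijection of $(0,\infty)$ with locally Lipschitz inverse $\rho_{\mathcal A}$, and also $\partial_x\Delta_0<0$.

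**Lemma 6.** A graph series $f$ converges absolutely and is regular, over $\mathbb R$ or $\mathbb C$, wherever $(|x|,|y|)$ is interior to the convergence domain of its scalar series.

Suppose also that $\sum_G c_G(1+v+e)x_1^vy_1^e<\infty$. Then $f'$ is bounded on the degree-zero points with $x_1/2\le|x|<x_1$, $y_1/2\le|y|<y_1$ and $x_*$ bounded. The bound extends to $|x|=x_1$ or $|y|=y_1$ wherever $f$ is regular.

*Proof.* In a nonzero term of $G[X,Y]$, at most $N$ vertices and edges carry a pattern of positive degree. The patterns on the edges determine the states of all non-isolated vertices, and at most $2N$ of these are sealed.

View $G[X,Y]$ as a polynomial in the coordinates of positive degree. Each coefficient is then a sum of $O((1+v+e)^N)$ monomials $x^{v-i}x_*^jy^{e-l}$, with $0\le i,j,l\le3N$. The coefficients of the linear terms have $O(1+v+e)$ monomials, and the constant term has $O(1)$. Both claims follow. ∎

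For a graph series $\Gamma=\sum c_G\,G[X,Y]$ without poles, define three rooted series, keeping the coefficients $c_G$:

* $\Gamma^{\rm vert}$: choose a vertex and make it a pole;
* $\Gamma^{\rm edge}$: choose an oriented non-loop edge, delete it, and make its ends the poles;
* $\Gamma^{\rm loop}$: choose a loop, delete it, and make its vertex a pole.

**Lemma 7.** If $\Gamma$ has type $5/2$ at $a$ for every $N$, then $(\Gamma^{\rm vert},\Gamma^{\rm edge},\Gamma^{\rm loop})$ has type $3/2$ at $a$ for every $N$.

*Proof.* Put $L=N+1$, and write $\Gamma=A+\Delta^{5/2}B$ at truncation level $N+L$. Let $I$ be the ideal of elements of degree at least $L$ at that level. A pattern with at most $N+L$ edges has at most one pair of vertices, equal or not, joined by at least $L$ edges.

Define linear maps $\pi_1,\pi_2$ from $I$ to the level-$N$ spaces $V_1,V_2$. The map $\pi_1$ deletes $L$ loops at one vertex and makes that vertex the pole. The map $\pi_2$ deletes $L$ parallel non-loop edges and makes their ends the poles, summing over both orders. Each gives zero when this is impossible. Both lower degrees by $L$. They satisfy $\pi_i(\lambda q)=\lambda\pi_i(q)$ for $q\in I$, with $\lambda$ truncated on the right.

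Let $\omega_1$ be a pole with $L$ loops, and let $\omega_2$ be two poles joined by $L$ edges, each summed over all states. Then
$$\Gamma^{\rm vert}=\pi_1\big(\Gamma'(u)(\omega_1,0)\big),\quad\Gamma^{\rm edge}=\pi_2\big(\Gamma'(u)(0,\omega_2)\big),\quad\Gamma^{\rm loop}=\pi_1\big(\Gamma'(u)(0,\omega_2)\big).$$

If $g$ is regular and $\omega$ has degree $L$, then $g'(u)\omega\in I$ by (R1). The map $u\mapsto\pi_i(g'(u)\omega)$ commutes with dilations, so it depends only on $u_0,\dots,u_N$ and is regular at level $N$. The lemma follows from
$$\pi_i(\Gamma'\omega)=\pi_i(A'\omega)+\Delta^{3/2}\Big(\Delta\,\pi_i(B'\omega)+\tfrac52B\,\pi_i(\Delta'\omega)\Big).\qquad∎$$

## 5. Planar maps

### 5.1 Polynomial degree weights

Let $\hat y\in\Lambda$ and $\tau=(\tau_0,\dots,\tau_{2N})\in\Lambda\times\mathfrak m^{2N}$. Here the subscripts index coordinates. Let $x$ and $y$ be the scalar parts of $\tau_0$ and $\hat y$. For $d\ge1$ put
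$$q_d=\sum_{c=0}^{2N}\binom{d+c-1}{c}\tau_c.\tag{2}$$
Let $w_d$ count rooted maps with root degree $d$, with weight $\hat y$ per edge and $q_j$ per non-root vertex of degree $j$. Put $m_0=1$ and, for $c\ge1$,
$$m_c(\hat y,\tau)=\sum_{d\ge0}\binom{d+c-1}{d}w_d.\tag{3}$$
At most $N$ vertices can carry a nilpotent weight. So these series are regular for $0<y<r_{\mathcal M}(x)$.

**Lemma 8.** The tuple $(m_1,\dots,m_{2N+1})$ has type $3/2$ at every point with $y=r_{\mathcal M}(x)$. For $m_1$, the coefficient of $\Delta^{3/2}$ has nonzero scalar part there.

*Proof.* Use the weights (2) in (Q2). By Euler's formula, $w_d(\hat y,\tau)=W_d(\hat y,\hat y\tau)/\hat y$.

Put $I_c=[z^0](1-\zeta)^{-c}$ and $J_c=[z^{-1}](1-\zeta)^{-c}$. Then (Q2) becomes
$$S=\sum_c\tau_cI_{c+1},\qquad R=t+\sum_c\tau_cJ_{c+1},\tag{4}$$
$$\partial_t\sum_d\binom{d+c-1}{d}W_d=I_c.\tag{5}$$
With $\Theta=(1-S)^2-4R$, we have $I_1=\Theta^{-1/2}$ and $J_1=((1-S)\Theta^{-1/2}-1)/2$. The other $I_c,J_c$ are multiples of their $S$-derivatives. All these series converge when $R\ge0$, $0\le S<1$ and $\Theta>0$.

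*The scalar system.* Take $\tau=(\xi,0,\dots,0)$ with $0<\xi<1/4$. Then (4) is equivalent to
$$R=t+\frac{S(1-S)-\xi}{2},\qquad t=\varphi(S):=\frac14\Big((1-S)(1-3S)+2\xi-\frac{\xi^2}{S^2}\Big),$$
with $\sqrt\Theta=\xi/S$. Let $S_-=(1-\sqrt{1-4\xi})/2$, which is less than $\sqrt\xi$. Direct calculation gives
$$\varphi(S_-)=0,\quad\varphi'(S_-)=\frac{(1-2S_-)^2}{2S_-}>0,\quad\varphi'(\sqrt\xi)=2\sqrt\xi-1<0,\quad\varphi''(S)=\frac32\Big(1-\frac{\xi^2}{S^4}\Big).$$
So $\varphi$ has a unique critical point $S_+$ in $(S_-,\sqrt\xi)$, and it is a nondegenerate maximum. Put $t_+(\xi)=\varphi(S_+)$.

For $0\le t\le t_+$, the root $S\in[S_-,S_+]$ of $\varphi(S)=t$ gives a nonnegative solution of (4). By monotone iteration, the power series solution converges and is the least nonnegative solution. Its $S$-coordinate is at least its value $S_-$ at $t=0$, so the two solutions coincide. Since $\partial_tS\to\infty$ as $t\uparrow t_+$, the radius of convergence in $t$ is $t_+(\xi)$. By (5) and $I_1=S/\xi$, this is also the radius of $\sum_dW_d$.

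The function $t_+$ is continuous and non-increasing, and it tends to $0$ as $\xi\uparrow1/4$. Hence $r_{\mathcal M}(x)$ is the unique $y<1/(4x)$ with $y=t_+(xy)$. The change of variables $(\xi,t)=(xy,y)$ therefore takes every boundary point in the lemma to a point with $\xi<1/4$ and $t=t_+(\xi)$.

*The perturbed system.* Temporarily let $\tau$ be real and close to $(\xi,0,\dots,0)$. Since $\partial_RI_1>0$, the first equation of (4) determines $R$ as an analytic function of $(S,\tau)$ near the critical point. The second then reads $t=\varphi(S,\tau)$, where $\varphi(\cdot,\tau)$ has a nondegenerate maximum $t_+(\tau)$, analytic in $\tau$. To the left of this maximum, $S$ and $R$ are analytic functions of $\tau$ and $\sqrt{t_+(\tau)-t}$.

When $\tau_1=\dots=\tau_{2N}=0$ and $t<t_+$, this branch is the power series solution, and the Jacobian of (4) is invertible. So the two solutions have the same Taylor coefficients in $\tau_1,\dots,\tau_{2N}$, and they agree for nilpotent values of these variables.

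Thus the $I_c$ have type $1/2$, with $\Delta=t_+(\tau)-t$. The scalar function $I_1=S/\xi$ has a nonzero square-root term. Integrate (5) in $t$ by Lemma 5(b), and substitute $(\hat y,\hat y\tau)$ for $(t,\tau)$. ∎

### 5.2 Collapsing clusters

Let $\Gamma_{\mathcal M}=\sum G[X,Y]/(2e(G))$, summed over rooted planar maps with at least one edge.

**Proposition 9.** $\Gamma_{\mathcal M}$ has type $5/2$ on $\partial\Omega_{\mathcal M}$.

*Proof.* Write $Y=\hat y\,o+Y_+$, where $\hat y\in\Lambda$ and $Y_+$ is a combination of patterns in which some pole is not isolated. This splitting is $\Lambda$-linear.

Expand $G[X,Y]$ by choosing a state for each vertex and one of these two terms for each edge. Call an edge *marked* if it receives $Y_+$. Both ends of an unmarked edge must be open. Call the result a *decorated map*. Its *clusters* are the components of the spanning subgraph of marked edges. A corner is *open* if its vertex is open.

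The weight of a decorated map is
$$\hat y^{\#\text{unmarked edges}}\prod_{\text{clusters }K}\mathrm{wt}(K),$$
where $\mathrm{wt}(K)$ is the part of $K[X,Y_+]$ with the prescribed states. It has no terms of degree below $e(K)$. A cluster with no edges is an open vertex. We call it *trivial* and denote its weight by $\tau_0$. This weight is $\Lambda$-linear in $X$ and has scalar part $x$. All sums below converge absolutely on $\Omega_{\mathcal M}$, as in Lemma 6.

*Filling a face.* Consider a face of a cluster, with $c$ open corners and a fixed starting point on its boundary. Whatever lies inside it is attached to the cluster by unmarked edges at open corners. Collapse the complement of the face to a point. This gives a rooted decorated map whose root vertex is a trivial cluster, of some degree $d\ge0$.

Let $\hat w_d$ be the total weight of such maps, with the root vertex unweighted. To reverse the collapse, we distribute $d$ linearly ordered half-edges among the $c$ corners. So the fillings of the face have total weight
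$$\hat m_c=\sum_d\binom{d+c-1}{d}\hat w_d\quad(c\ge1),\qquad\hat m_0=1.$$
For $1\le c\le2N$ define
$$\tau_c=\sum_K\mathrm{wt}(K)\prod_{f}\hat m_{c(f)}\in\mathfrak m.\tag{6}$$
The sum is over clusters with $1\le e(K)\le N$, rooted at an open corner, whose root face has $c$ open corners. The product is over the other faces $f$ of $K$, and $c(f)$ is the number of open corners of $f$.

*Collapsing all clusters.* Take a decorated map whose root edge is unmarked. For each cluster, consider the complement of its face containing the interior of the root edge. These closed sets are contractible, and any two are nested or disjoint. Collapse each maximal one to a point. The result is an undecorated rooted planar map.

Conversely, the vertices of that map can be expanded independently. A rooted map has no nontrivial automorphism, so we can fix a first half-edge at each vertex. A vertex of degree $d$ either stays trivial or becomes a cluster with its other faces filled. In the second case, root the cluster at the corner that receives the first half-edge. That half-edge splits its corner in two. So the other $d-1$ half-edges are distributed, in order, among $c+1$ slots, in $\binom{d+c-1}{c}$ ways.

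The expansions of a vertex of degree $d$ therefore have total weight $q_d$, as in (2). It follows that $\hat w_d=w_d(\hat y,\tau)$ and $\hat m_c=m_c(\hat y,\tau)$. Counting all decorated maps with an unmarked root edge, and using Pascal's rule, we get
$$2\hat y\;\Gamma_{\mathcal M}'(X,Y)(0,o)=\sum_{d\ge1}q_dw_d=\sum_{c=0}^{2N}\tau_c(m_{c+1}-m_c).\tag{7}$$

*Solving for $\tau$.* Put $\bar\tau=(\tau_1,\dots,\tau_{2N})$. Equation (6) has the form $\bar\tau=\mathcal P(X,Y,m(\hat y,\tau))$, with $\mathcal P$ a regular polynomial map. Treat $\bar\tau\in\mathfrak m^{2N}$ as a free variable and set
$$\Phi(X,Y,\bar\tau)=\big(X,Y,\bar\tau-\mathcal P(X,Y,m(\hat y,\tau))\big).$$
By Lemmas 8 and 5(a), $\Phi$ and the right side of (7) jointly have type $3/2$. The map $\Phi_0$ is the identity.

At degree-zero points, all the weights $\mathrm{wt}(K)$ in (6) vanish. So $\Phi'$ is block triangular there, with identity diagonal blocks, and it stays bounded at the boundary. Thus Lemma 5(c) applies. Evaluating $\Phi^{-1}$ at $(X,Y,0)$ shows that (7) has type $3/2$ in $(X,Y)$. Divide by the unit $2\hat y$ and apply Lemma 5(b). ∎

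## 6. From maps to graphs

For $\mathcal A\in\{\mathcal T,\mathcal B\}$, put $\Gamma_{\mathcal A}=\sum_{G\in\mathcal A}G[X,Y]/v(G)!$. Put $T=\Gamma_{\mathcal T}^{\rm edge}$.

Let $D\in\mathcal E$ have degree-zero part $d\,o$, with $x,d>0$. Define $\mathrm{Ser}(X,D)$ and $\mathrm{Par}(D)$ by
$$\mathrm{Ser}=(D-\mathrm{Ser})\circ D,\qquad\mathrm{Par}=D^2(\mathbf 1+D)^{-1}.$$
The first equation is linear in $\mathrm{Ser}$. The degree-preserving part of its operator is the identity plus $xd$ times an idempotent, which is invertible. So both maps are regular. They take values in $\mathcal E$. For $\mathrm{Ser}$, this follows by analytic continuation from the expansion $\sum_{j\ge2}(-1)^jD^{\circ j}$, valid for small $xd$. Their scalar versions are $xd^2/(1+xd)$ and $d^2/(1+d)$.

In each use of Lemma 5(c) below, $\Phi_0$ is continuous up to the boundary and changes a single coordinate. We check that it does so by an increasing bijection between the relevant intervals. The endpoints of these intervals vary continuously, so hypothesis 1 follows.

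**Proposition 10.** $T$ has type $3/2$ on $\partial\Omega_{\mathcal T}$.

*Proof.* The series of all rooted maps, with the root vertex as pole, is
$$M=\mathbf 1+2\,\mathrm{loop}(Y)\,\Gamma_{\mathcal M}^{\rm loop}+\mathrm{end}_X(Y\,\Gamma_{\mathcal M}^{\rm edge}).$$
By Proposition 9 and Lemma 7, the pair $(M,\Gamma_{\mathcal M}^{\rm edge})$ has type $3/2$ on $\partial\Omega_{\mathcal M}$.

Assign each corner of a nonseparable map to the half-edge preceding it. Inserting maps in all corners then replaces $Y$ by $\tilde Y=(M\otimes M)Y$. Let $D$ be the series of map networks with at least one edge, evaluated at $(X,\tilde Y)$. By (Q1),
$$\Gamma_{\mathcal M}^{\rm edge}=(M\otimes M)(\mathbf 1+D),\tag{8}$$
$$D=\tilde Y+\mathrm{Ser}(X,D)+\mathrm{Par}(D)+2T(X,D),\tag{9}$$
$$M=\mathbf 1+\mathrm{loop}(\tilde Y)+\mathrm{end}_X\big(\tilde Y(\mathbf 1+D)\big).\tag{10}$$
The scalar versions are identities between sums of nonnegative terms. So the scalar series $d(x,y)$ of $D$ satisfies $d(x,y)\le r_{\mathcal T}(x)$ on $\Omega_{\mathcal M}$. The inequality is strict because $d$ increases strictly in $y$. Hence (8)–(10) hold on $\Omega_{\mathcal M}$.

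By (8), the map $\Phi(X,Y)=(X,D)$ has type $3/2$. It has an explicit left inverse $\Psi$: obtain $\tilde Y$ from (9), then $M$ from (10), and put $Y=\tilde Y(M\otimes M)^{-1}$.

Fix $x$, and let $y_1=r_{\mathcal M}(x)$. By type $3/2$, both $d_1=d(x,y_1)$ and $\partial_yd(x,y_1)$ are finite. Every term of the scalar equation (9) increases with $y$, so differentiation gives $2\,\partial_dT(x,d)\le1$ for $d<d_1$. Since $v\le e$ in this series, Lemma 6 bounds $T'$ at the points $(x,x_*,d)$ as $d\uparrow d_1$. So $\Psi'$ is bounded there, which gives hypothesis 2.

Suppose that $d_1<r_{\mathcal T}(x)$. Then the scalar map $d\mapsto y$ given by $\Psi$ is analytic at $d_1$, with derivative $1/\partial_yd(x,y_1)\ne0$. So $d(x,\cdot)$ is analytic at $y_1$, and by (9) and (10) so is $M(x,\cdot)$. This contradicts Pringsheim's theorem. Hence $d_1=r_{\mathcal T}(x)$, which gives hypothesis 1.

By (9), $T(X,D)$ has type $3/2$ as a function of $(X,Y)$, jointly with $\Phi$. Lemma 5(c) finishes the proof. ∎

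**Proposition 11.** $\Gamma_{\mathcal B}^{\rm vert}$ has type $3/2$ on $\partial\Omega_{\mathcal B}$.

*Proof.* Now let $D=(\mathbf 1+Y)\Gamma_{\mathcal B}^{\rm edge}-\mathbf 1$ be the series of graph networks with at least one edge. By (Q1),
$$\mathbf 1+D=(\mathbf 1+Y)\exp\big(\mathrm{Ser}(X,D)+T(X,D)\big).$$
As before, $\Psi(X,Y)=(X,D)$ sends $\Omega_{\mathcal B}$ into $\Omega_{\mathcal T}$. It is a right inverse of
$$\Phi(X,D)=\Big(X,\ (\mathbf 1+D)\exp\big(-\mathrm{Ser}(X,D)-T(X,D)\big)-\mathbf 1\Big).\tag{11}$$
By Proposition 10, $\Phi$ has type $3/2$ on $\partial\Omega_{\mathcal T}$.

By (Q3) and $e\le3v$, all second derivatives of $\Gamma_{\mathcal B}(x,y)$ are finite at $y=r_{\mathcal B}(x)$. So the first derivatives of $D(x,y)$ are finite there. Lemma 6 then bounds $\Psi'$ as $y\uparrow r_{\mathcal B}(x)$.

If $D(x,r_{\mathcal B}(x))<r_{\mathcal T}(x)$, the scalar map (11) would be analytic at that point, with nonzero derivative. Then $D(x,\cdot)$ would be analytic at its radius of convergence, contradicting Pringsheim's theorem. So $D(x,r_{\mathcal B}(x))=r_{\mathcal T}(x)$.

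Both hypotheses of Lemma 5(c) now hold, so $D$ has type $3/2$ on $\partial\Omega_{\mathcal B}$. The same is then true of
$$\Gamma_{\mathcal B}'(X,Y)(0,o)=\tfrac12\,\mathrm{cl}\big((X\otimes X)\,o\,(\mathbf 1+D)(\mathbf 1+Y)^{-1}\big).$$
By Lemma 5(b), $\Gamma_{\mathcal B}$ has type $5/2$ for every $N$. Apply Lemma 7. ∎

Let $C(X,Y)=X\cdot\sum_{G\in\mathcal C}\sum_{v\in V(G)}(G,v)[X,Y]/v(G)!$, where $v$ is the pole of $(G,v)$. Write $\rho=\rho_{\mathcal C}$.

**Proposition 12.** $C$ has type $3/2$ on $\partial\Omega_{\mathcal C}$. Its scalar series satisfies $C(\rho(y),y)=\rho_{\mathcal B}(y)$ and $\partial_xC(\rho(y),y)<\infty$.

*Proof.* The block decomposition gives $C=X\exp\Gamma_{\mathcal B}^{\rm vert}(C,Y)$. So $\Psi(X,Y)=(C,Y)$ is a right inverse of
$$\Phi(X,Y)=\big(X\exp(-\Gamma_{\mathcal B}^{\rm vert}(X,Y)),\,Y\big),\tag{12}$$
which has type $3/2$ on $\partial\Omega_{\mathcal B}$.

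The map $\Phi_0$ fixes $x_*$ and $y$, and sends $x$ to $\psi(x)=x\exp(-\partial_x\Gamma_{\mathcal B}(x,y))$. By (Q3), $\psi'>0$ on the closed interval $[0,\rho_{\mathcal B}(y)]$.

The scalar series $C(x,y)$ is the least nonnegative solution of $C=x\exp\partial_x\Gamma_{\mathcal B}(C,y)$, and it diverges when there is no finite solution. Hence $C(\cdot,y)=\psi^{-1}$ and $\rho(y)=\psi(\rho_{\mathcal B}(y))$. This proves the scalar claims and hypothesis 1. Since $e(G)\le3v(G)$, Lemma 6 bounds $\Psi'$ as $x\uparrow\rho(y)$, which gives hypothesis 2. Apply Lemma 5(c). ∎

## 7. Coefficient asymptotics

Put $c_n(y)=\sum_Gy^{e(G)}Z(G)$. The sum is over the connected planar graphs on $\{1,\dots,n\}$, or over all planar graphs on that set. For complex $y$ we work in $\Lambda\otimes\mathbb C$.

**Proposition 13.** There is an analytic function $\varrho:(0,\infty)\to\Lambda$ with scalar part $\rho$, the same in both cases, such that the following hold for each $y_0>0$.

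**(a)** Uniformly in a complex neighbourhood of $y_0$,
$$c_n(y)=n!\,n^{-7/2}\varrho(y)^{-n}\big(b(y)+O(1/n)\big),$$
where $b$ is holomorphic and $b(y_0)$ has positive scalar part.

**(b)** For every $\delta>0$ there is $\varepsilon>0$ such that $c_n(y)=O(n!\,(\rho(y_0)+\varepsilon)^{-n})$, uniformly in a neighbourhood of the arc $\{|y|=y_0,\ |\arg y|\ge\delta\}$.

*Proof.* Consider connected graphs first, and put
$$f(x,y)=\sum_n\frac{c_n(y)}{(n-1)!}x^n=\mathrm{cl}\,C(x\mathbf 1,y\iota).$$
By Proposition 12, $f=A+\Delta^{3/2}B$ for $x<\rho(y)$ near $(\rho(y_0),y_0)$. Here $A,B,\Delta$ are analytic and $\Lambda$-valued, and $\partial_x\Delta_0<0$.

*Step 1: $B$ has nonzero scalar part at $(\rho(y_0),y_0)$.* Suppose not. We follow the scalar inversions of Section 6 backwards. Each has first derivative bounded away from $0$ and $\infty$ near the endpoint, so a bounded second derivative passes to the inverse function.

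By assumption, $C(\cdot,y_0)$ has bounded second derivative, and hence so does $\psi$. Thus $\partial_x^3\Gamma_{\mathcal B}$ is finite at $(x_1,y_0)$, where $x_1=\rho_{\mathcal B}(y_0)$. Since $e\le3v$, so is $\partial_y^3\Gamma_{\mathcal B}$. So the graph network series $D(x_1,\cdot)$ has bounded second derivative up to its radius. By (11), so does $T(x_1,\cdot)$. By (9) and (10), so do $d(x_1,\cdot)$ and $M(x_1,\cdot)$. But $M(x_1,\cdot)$ is the scalar series of $m_1$, and this contradicts Lemma 8.

*Step 2: $f$ continues holomorphically to every point of $\{|x|\le\rho(y_0),\ |y|=y_0\}$ other than $(\rho(y_0),y_0)$.* Only $|x|=\rho(y_0)$ needs an argument. The scalar series $C$ contains the monomials $x$, $x^2y$, $x^3y^2$ and $x^3y^3$. They all have the same argument only if $x,y>0$. So at the point in question, $|C(x,y)|<\rho_{\mathcal B}(y_0)$.

By Lemma 6, the map $\Phi$ of (12) is therefore regular over $\mathbb C$ near $(C(x,y),x,y)$. The same lemma bounds $\Psi'$ at $(\lambda x,\lambda x,y)$ as $\lambda\uparrow1$. Since $\Phi\circ\Psi$ is the identity, $\Phi'$ is invertible at $(C(x,y),x,y)$. The local inverse given by (R1) continues $\Psi$, because $\Psi_0$ is continuous on the closed polydisc. This continues $f$.

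*Step 3: moving the singularity.* Extend $f,A,B,\Delta$ to $x\in\Lambda$ by (R2). Since $\partial_x\Delta_0\ne0$, solving degree by degree gives an analytic $\varrho(y)\in\Lambda$, with scalar part $\rho(y)$, such that $\Delta(\varrho(y),y)=0$. For real $z$ near $1$, $\Delta(z\varrho(y),y)$ is $1-z$ times an analytic function with positive scalar part. Hence
$$g(z,y):=f(z\varrho(y),y)=\tilde A(z,y)+(1-z)^{3/2}\tilde B(z,y),\tag{13}$$
with $\tilde A,\tilde B$ holomorphic near $(1,y_0)$. By Step 1, $\tilde B(1,y_0)$ is a unit.

The function $g$ is a finite Taylor sum of $x$-derivatives of $f$ at $(z\rho(y),y)$. By Step 2, (13) and compactness, there is $\varepsilon>0$ such that $g$ is holomorphic for $|y-y_0|<\varepsilon$ and $|z|<1+\varepsilon$, $z\notin[1,\infty)$. The transfer theorem, applied to each coordinate, gives uniformly in $y$
$$\frac{\varrho(y)^nc_n(y)}{(n-1)!}=n^{-5/2}\Big(\frac{3}{4\sqrt\pi}\tilde B(1,y)+O(1/n)\Big).$$
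This is (a). The scalar part of $b(y_0)$ is nonzero, and it is positive because that of $c_n(y_0)$ is. The asymptotic formula determines $\varrho$, so the local definitions of $\varrho$ agree. Part (b) follows from Step 2, compactness and Cauchy's inequality.

*Step 4: all planar graphs.* The weight $Z$ is multiplicative over components. So the exponential generating function of all planar graphs is $\exp\int_0^xf(s,y)\,ds/s$, which inherits the continuation in Step 2. At $x=z\varrho(y)$, integrating (13) and exponentiating gives the form $A^*+(1-z)^{5/2}B^*$, with $B^*(1,y_0)$ a unit. The same transfer argument applies. ∎

## 8. Proofs of the theorems

### 8.1 Theorem 1(a)

Put $\Pi(\eta)=-\log\varrho(e^\eta)$, with scalar part $\Pi_0(\eta)$. The expectation $\mathbb EZ(\mathsf P_n^y)$ is $c_n(y)$ divided by its scalar part. For $y=e^\eta$, Proposition 13 gives
$$\log\mathbb EZ(\mathsf P_n^y)=n\big(\Pi(\eta)-\Pi_0(\eta)\big)+O(1).$$
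Apply the homomorphism $\chi$ of Lemma 4 and extract the coefficient of $\theta_1\cdots\theta_k$. On the left we obtain the joint cumulant. This proves (a), with
$$\kappa_y(F_1,\dots,F_k)=[\theta_1\cdots\theta_k]\,\chi(\Pi(\log y)).$$

Proposition 13(a) holds in a complex neighbourhood, so it may be differentiated in $\eta$. This gives
$$\Pi_0'(\eta)=\kappa_y(e),\qquad\Pi_0''(\eta)=\kappa_y(e,e),\qquad\partial_\eta\kappa_y(F)=\kappa_y(F,e).\tag{14}$$

After centring and division by $\sqrt n$, cumulants of order $k\ge3$ are $O(n^{1-k/2})$ and covariances converge. The method of moments gives the convergence in Theorem 2 for the first model.

### 8.2 When the variance vanishes

**Proposition 14.** Let $F$ have range $\ell$. Then $\kappa_y(F,F)=0$ if and only if $F=\alpha v+\gamma$ on all connected planar graphs of diameter greater than $\ell$, for some $\alpha,\gamma$.

*Proof.* Work in the connected model. Call a set of $k$ vertices *pendant* if exactly one edge leaves it. Root the graph it induces at the end of that edge.

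Let $A$ be a rooted connected planar graph with $k$ vertices. By the scalar part of Proposition 13, the expected number of pendant copies of $A$ is
$$\binom nk\frac{k!}{|\mathrm{Aut}A|}(n-k)\,y^{e(A)+1}\frac{c_{n-k}(y)_0}{c_n(y)_0}\sim\frac{y^{e(A)+1}\rho(y)^k}{|\mathrm{Aut}A|}\,n.\tag{15}$$
Two pendant sets are nested, are disjoint, or cover the graph. So for $n>2k$, distinct pendant $k$-sets are disjoint. Replacing the graph inside one of them by another connected planar graph therefore does not change the family of pendant $k$-sets.

Call a connected planar graph *tailed* if it is rooted at the end $v_0$ of a path $v_0\dots v_{\ell+1}$ in which $v_0,\dots,v_\ell$ have no other neighbours. Its *body* consists of all vertices except $v_0,\dots,v_\ell$.

Let $A,A'$ be non-isomorphic tailed graphs with $k$ vertices. An occurrence with at most $\ell$ edges that meets the body cannot contain $v_0$. So replacing a pendant copy of $A'$ by $A$ changes $F$ by exactly $F(A)-F(A')$.

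Condition on the pendant $k$-sets that carry $A$ or $A'$, on their roots, and on all edges not inside these sets. Their contents are then independent, and each is a copy of $A$ with a fixed probability $p\in(0,1)$. So
$$\operatorname{Var}F(\mathsf P_n^y)\ge p(1-p)\big(F(A)-F(A')\big)^2\,\mathbb E[\text{number of these sets}].$$

Suppose that $\kappa_y(F,F)=0$. By (15), the value of $F$ on a tailed graph depends only on its number of vertices. Paths with $k\ge\ell+2$ vertices are tailed, and on them $F$ is an affine function $\alpha k+\gamma$. So $F=\alpha v+\gamma$ on all tailed graphs.

Now let $G$ be connected and planar, with vertices $u,w$ at distance greater than $\ell$. Form $G_u$, $G_w$ and $G_{uw}$ by attaching a path with $\ell+1$ edges at $u$, at $w$, or at both. No occurrence contains both $u$ and $w$. Hence
$$F(G)=F(G_u)+F(G_w)-F(G_{uw})=\alpha v(G)+\gamma.$$

For the converse, consider the path with $\ell+1$ edges in which every vertex but one endpoint is sealed. Its number of occurrences has mean of order $n$ by (15), and variance $O(n)$. So with probability tending to one, the diameter exceeds $\ell$. If $F=\alpha v+\gamma$ on that event, the Gaussian limit of $F$ is degenerate. ∎

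Paths and cycles show that $\kappa_y(e,e)>0$. By (14), $\mu(y)=\Pi_0'(\log y)$ is strictly increasing.

A connected planar graph has between $n-1$ and $3n$ edges. There are $n!\,e^{O(n)}$ such graphs, and the same estimate holds for trees and for triangulations. So $\Pi_0(\eta)=\eta+O(1)$ for $\eta\le0$, and $\Pi_0(\eta)=3\eta+O(1)$ for $\eta\ge0$. By convexity, the range of $\mu$ is $(1,3)$.

### 8.3 Theorem 1(b)

Let $\mu=m/n$. By compactness, we may assume that $\mu$ lies in a small neighbourhood of a fixed point of $(1,3)$. Since $\Pi_0''>0$, solving degree by degree gives a unique $\eta_\mu\in\Lambda$ with $\Pi'(\eta_\mu)=\mu$, and $\eta_\mu$ is analytic in $\mu$. Put $\Pi^*(\mu)=\Pi(\eta_\mu)-\mu\eta_\mu$.

Let $c_{n,m}=[y^m]c_n(y)$. Since $c_n$ is a polynomial,
$$c_{n,m}=\frac1{2\pi}\int_{-\pi}^{\pi}c_n(e^{\eta_\mu+it})\,e^{-m(\eta_\mu+it)}\,dt.$$
By Cauchy's inequalities and (R2), both estimates of Proposition 13 remain valid after a bounded nilpotent shift of the argument.

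Fix a small $\delta>0$, and multiply the integral by $e^{-n\Pi^*(\mu)}n^{7/2}/n!$. The range $|t|\ge\delta$ contributes an exponentially small amount, by Proposition 13(b), because nilpotent parts of exponents contribute only polynomial factors. The remaining range contributes
$$\frac1{2\pi}\int_{-\delta}^{\delta}e^{-nt^2J(t)}\big(b(e^{\eta_\mu+it})+O(1/n)\big)\,dt,$$
where $-t^2J(t)=\Pi(\eta_\mu+it)-\Pi(\eta_\mu)-i\mu t$.

The function $J$ is analytic, and $J(0)=\Pi''(\eta_\mu)/2$. For small $\delta$ we have $\operatorname{Re}J_0(t)\ge c>0$, and so
$$\|e^{-nt^2J(t)}\|=O\big((1+nt^2)^Ne^{-cnt^2}\big).$$
Substitute $t=s/\sqrt n$. Dominated convergence gives, uniformly in $\mu$,
$$c_{n,m}=n!\,n^{-4}e^{n\Pi^*(\mu)}\left(\frac{b(e^{\eta_\mu})}{\sqrt{2\pi\Pi''(\eta_\mu)}}+o(1)\right).$$
The fraction has positive scalar part. Therefore
$$\log\mathbb EZ(\mathsf P_{n,m})=n\big(\Pi^*(\mu)-\Pi_0^*(\mu)\big)+O(1).$$
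Applying $\chi$ proves (b).

To obtain (1), take $F_1=F_2=F$ and put $\theta=\theta_1+\theta_2$. Modulo $\theta^3$, $\chi(\Pi^*(\mu))$ is the critical value in $\eta=\log y$ of
$$\Pi_0(\eta)-\mu\eta+\theta\kappa_y(F)+\tfrac12\theta^2\kappa_y(F,F).$$
Expand around the point where $\mu(y)=\mu$, and use (14). This gives
$$\tilde\kappa_\mu(F)=\kappa_y(F),\qquad\tilde\kappa_\mu(F,F)=\kappa_y(F,F)-\frac{\kappa_y(F,e)^2}{\kappa_y(e,e)},$$
which is (1). ∎

### 8.4 Theorem 2

The convergence in the second model follows from Theorem 1(b) by the method of moments. The two variance criteria follow from Proposition 14 and (1).

It remains to prove positive definiteness. Let $F=\sum_i a_i\,\mathrm{sub}_{H_i}$, with the $a_i$ not all zero. Among the $H_i$ with $a_i\neq0$, let $H_j$ have the most edges. Form $G_\emptyset$ by subdividing every edge of $H_j$ and attaching a long path. For $S\subseteq E(H_j)$, form $G_S$ by adding the original edges in $S$.

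All the $G_S$ are connected and planar, have large diameter, and have the same vertex set. The alternating sum below counts only copies that contain every edge of $H_j$. By the choice of $H_j$,
$$\sum_{S\subseteq E(H_j)}(-1)^{e(H_j)-|S|}F(G_S)=a_j\ne0.$$
The same sum vanishes for $\alpha v+\gamma$ when $e(H_j)\ge1$, and for $\alpha v+\beta e+\gamma$ when $e(H_j)\ge2$. So $F$ has positive limiting variance. ∎

### 8.5 Theorem 3

Put $p_{r,H}(y)=\kappa_y(\mathrm{ball}_{r,H})$. The sum over $v$ of the number of vertices of $B_r(G,v)$ is at most $n$ plus twice the number of paths with between $1$ and $r$ edges. By Theorem 1, its expectation is $O(n)$.

So the $r$-ball of a uniform vertex in the connected graph $\mathsf P_n^y$ is tight, and $\sum_Hp_{r,H}(y)=1$. These laws are consistent in $r$, and they define a locally finite rooted planar graph $\hat{\mathsf P}^y$. It is infinite, being a limit of connected graphs of growing order. Counting paths with two edges shows that the root degree is bounded in $L^2$. Its limiting mean is therefore $2\mu(y)$.

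In either model, Theorem 1 shows that $\mathrm{ball}_{r,H}(\mathsf G_n)$ has mean $np_{r,H}(y_n)+O(1)$ and fourth central moment $O(n^2)$. By the Borel–Cantelli lemma, under any coupling, almost surely
$$\mathrm{ball}_{r,H}(\mathsf G_n)/n\to p_{r,H}(y)\quad\text{for all }r,H.$$
For each $r$ the limits sum to one, so this proves (a).

The Gaussian convergence in (b) is a case of Theorem 2. Suppose that the limiting variance is zero. Then $\mathrm{ball}_{r,H}=\alpha v+\beta e+\gamma$ on all connected planar graphs of large diameter.

If $H$ contains a triangle, then $\mathrm{ball}_{r,H}$ vanishes on long paths and cycles. If $H$ is triangle-free, it vanishes on squares of paths and on chains of triangles, since every vertex of these graphs lies in a triangle. In both cases the pairs $(v,e)$ that occur are not collinear, so $\alpha=\beta=\gamma=0$.

If $p_{r,H}(y)>0$, then $H$ is planar and has a vertex at distance exactly $r$ from its root. Attaching a long path at that vertex gives a connected planar graph of large diameter with $\mathrm{ball}_{r,H}>0$. So the limiting variance is positive whenever $p_{r,H}(y)>0$. ∎

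## References

* **[BDG]** J. Bouttier, P. Di Francesco, E. Guitter, *Planar maps as labeled mobiles*, Electron. J. Combin. 11 (2004), R69.
* **[BG]** J. Bouttier, E. Guitter, *Planar maps and continued fractions*, Comm. Math. Phys. 309 (2012); arXiv:1007.0419.
* **[DGN]** M. Drmota, O. Giménez, M. Noy, *Degree distribution in random planar graphs*, J. Combin. Theory Ser. A 118 (2011).
* **[DHW]** M. Drmota, E.-M. Hainzl, N. Wormald, *Asymptotic normality of pattern occurrences in random maps*, J. London Math. Soc. (2025); arXiv:2406.05501.
* **[DRR]** M. Drmota, L. Ramos, J. Rué, *Subgraph statistics in subcritical graph classes*, Random Structures Algorithms 51 (2017); arXiv:1512.08889.
* **[DS]** M. Drmota, Z. Salvy, *Asymptotic transfer in critical recursive composition schemes*, arXiv:2603.06185.
* **[FS]** P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
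* **[GJ]** I. P. Goulden, D. M. Jackson, *An inversion theorem for cluster decompositions of sequences with distinguished subsequences*, J. London Math. Soc. 20 (1979).
* **[GN]** O. Giménez, M. Noy, *Asymptotic enumeration and limit laws of planar graphs*, J. Amer. Math. Soc. 22 (2009); arXiv:math/0501269.
* **[H]** E.-M. Hainzl, *Asymptotic normality of pattern counts in random maps II*, arXiv:2603.19485.
* **[KM]** M. Kang, M. Missethan, *Local limit of sparse random planar graphs*, arXiv:2101.11910.
* **[L]** L. Lovász, *Large Networks and Graph Limits*, American Mathematical Society, 2012.
* **[MSW]** C. McDiarmid, A. Steger, D. Welsh, *Random planar graphs*, J. Combin. Theory Ser. B 93 (2005).
* **[NRR]** M. Noy, C. Requilé, J. Rué, *Further results on random cubic planar graphs*, Random Structures Algorithms 56 (2020).
* **[PS]** K. Panagiotou, A. Steger, *On the degree distribution of random planar graphs*, Proc. SODA 2011.
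* **[St]** B. Stufler, *Local convergence of random planar graphs*, J. Eur. Math. Soc. 25 (2023); arXiv:1908.04850.
* **[T1]** W. T. Tutte, *A census of planar maps*, Canad. J. Math. 15 (1963).
* **[T2]** W. T. Tutte, *Connectivity in Graphs*, University of Toronto Press, 1966.
* **[Wa]** T. R. S. Walsh, *Counting labelled three-connected and homeomorphically irreducible two-connected graphs*, J. Combin. Theory Ser. B 32 (1982).
* **[Wh]** H. Whitney, *Congruent graphs and the connectivity of graphs*, Amer. J. Math. 54 (1932).
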